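\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\rd{\bR^d}
\def\rdd{\bR^{2d}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\sB{\mathsf{B}}
\def\sk{\mathsf{k}}
\def\sx{\mathsf{x}}
\def\la{\langle}
\def\ra{\rangle}
\def\w{\mathrm{w}}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\Sjo{M^{\infty,1}}
\def\te{\mathfrak{E}}
\def\err{\mathfrak{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

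\begin{document}

\title[Time slicing for rough Hamiltonians of quadratic growth]{On time slicing approximations of Feynman path integrals for rough Hamiltonians of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct time slicing approximations for Schr\"odinger equations whose Weyl symbol is a real function with second derivatives in the Sj\"ostrand class, plus a complex perturbation in that class. Rough potentials of quadratic growth are thus allowed, and they are not regularized. We prove convergence in a phase-space norm that dominates the operator norm on every modulation space $M^p$. The bounds are uniform in the Planck constant, and carry a positive power of it under any small amount of extra regularity. For bounded perturbations of a quadratic form, the scheme and the estimate reduce to those of Trapasso. A second family converges at any prescribed order in the mesh under the same assumptions. Outside a set of exceptional times, the integral kernels converge uniformly on the whole space, at the same rate in the mesh.
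\end{abstract}
\maketitle

\section{Introduction}\label{sec intro}
One way to give a meaning to Feynman's path integral \cite{Fey} is to cut a time interval into slices, replace the Schr\"odinger propagator on each slice by an explicit operator built from classical data, and compose. One then asks in which topology the product converges, how fast, and for which Hamiltonians.

For smooth potentials with bounded derivatives of order at least two, Fujiwara \cite{F79,F80} proved convergence in operator norm, uniformly in the Planck constant $\hbar$, and convergence of the kernels for short times. Nicola \cite{N19} obtained first-order norm convergence of the same approximants on $L^2(\rd)$, uniformly in $\hbar$, when the Hessian of the potential lies in the uniformly local Sobolev space $H^{d+1}_{\mathrm{ul}}(\rd)$. Parametrices of higher order for non-smooth potentials are studied in \cite{N19,NT19}, under regularity assumptions that grow with the order.

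\subsection{The role of wave packets}
Rougher potentials can be reached by phase-space methods. Nicola and Trapasso \cite{NT20} proved locally uniform convergence of the Trotter kernels, at non-exceptional times, for quadratic Hamiltonians with a potential in the Sj\"ostrand class. For perturbations in the same class, Trapasso \cite{T} introduced a scheme which converges at first order, both in norm and at the level of kernels. These perturbations are bounded. Two problems are left open in \cite[Section 1.3]{T} (we follow the arXiv version): to treat rough perturbations of quadratic growth, and to obtain estimates that survive the limit $\hbar\to0$. We address both. The use of wave packets for path integrals at this level of regularity was suggested in the introduction of \cite{N19}.

Let $0<\hbar\le1$ and $J(x,\xi)=(\xi,-x)$. The Weyl operator with symbol $\rho$ is
\[
\rho^\w f(x)=(2\pi\hbar)^{-d}\iint e^{i(x-y)\cdot\xi/\hbar}\rho\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi .
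\]
The variable of a symbol is usually called $u\in\rdd$. For $z\in\rdd$ let $\pi(z)=(e^{iJz\cdot u/\hbar})^\w$ be the phase-space shift, and let $g(x)=(\pi\hbar)^{-d/4}e^{-|x|^2/2\hbar}$. The Gabor transform of $f$ is $Vf(z)=\la f,\pi(z)g\ra$. The modulation space $M^p_\hbar$ has norm $\|Vf\|_{L^p}$; for $p=2$ this is a multiple of the $L^2$ norm.

Symbols are measured in norms that do not depend on $\hbar$. Fix $\varphi\in C_c^\infty((-1,1)^{2d})$ with $\sum_{k\in\bZ^{2d}}\varphi(\cdot-k)=1$, put $\Box_k=\varphi(D-k)$ with $D=-i\nabla$, and set
\[
\|\rho\|_{\Sjo_\theta}=\sum_{k\in\bZ^{2d}}\la k\ra^\theta\|\Box_k\rho\|_\infty,\qquad \la k\ra=(1+|k|^2)^{1/2}.
\]
The space $\Sjo=\Sjo_0$ is the \emph{Sj\"ostrand class} \cite{Sj,Gr,BO}. Its elements are bounded and continuous, but need not be H\"older continuous. For matrix-valued functions we add the norms of the entries.

\subsection{The Schr\"odinger equation}
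We consider
\begin{equation}\label{eq schro}
i\hbar\,\partial_t\psi=H_t^\w\psi,\qquad H_t=h_t+\hbar\sigma_t,\qquad h_t=Q+a_t,
\end{equation}
under the following standing assumption.

\medskip\noindent\textbf{Assumption.} \emph{$Q$ is a real quadratic form on $\rdd$. The functions $a_t(z)\in\bR$ and $\sigma_t(z)\in\mathbb C$ are Borel in $(t,z)$, $a_t$ is $C^2$, $\sigma_t$ is continuous, $|a_t(0)|+|\nabla a_t(0)|$ is locally integrable in $t$, and
\[
\Lambda\coloneqq\sup_t\|\nabla^2a_t\|_{\Sjo}\quad\text{satisfies}\quad \Lambda+\sup_t\|\sigma_t\|_{\Sjo}\le A<\infty .
\]}

For fixed $\hbar$ the factor in front of $\sigma_t$ is immaterial, so the setting of \cite{T} is contained in the case $a=0$, $\hbar=1/2\pi$. Well-posedness in modulation spaces for closely related Hamiltonians is due to Cordero, Nicola and Rodino \cite{CNR}. We write $U(t,s)$ for the propagator of \eqref{eq schro} (see Section \ref{sec prop}), and $U_0(\tau)=e^{-i\tau Q^\w/\hbar}$, $S_\tau=e^{\tau J\nabla^2Q}$.

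Fix an initial time $s$. The classical trajectory issued from $z$ and its action are given by
\[
\dot z_\tau=J\nabla h_\tau(z_\tau),\quad z_s=z,\qquad
\delta_t(z)=\int_s^t\Big(\tfrac12z_\tau\cdot\nabla h_\tau(z_\tau)-h_\tau(z_\tau)\Big)d\tau .
\]
To a family of windows $\phi=(\phi_z)_{z\in\rdd}$ we attach the superposition
\begin{equation}\label{eq W}
W_{t,s}[\phi]f=(2\pi\hbar)^{-d}\int_{\rdd}e^{i\delta_t(z)/\hbar}\,Vf(z)\,\pi(z_t)U_0(t-s)\phi_z\,dz .
\end{equation}
The inversion formula for $V$ says that $W_{s,s}[g]=I$. Seen from the trajectory, the perturbation and its harmonic part are, with $S=S_{\tau-s}$,
\begin{align*}
b_{z,\tau}(u)&=a_\tau(z_\tau+Su)-a_\tau(z_\tau)-\nabla a_\tau(z_\tau)\cdot Su+\hbar\sigma_\tau(z_\tau+Su),\\
q_{z,\tau}(u)&=\tfrac12\nabla^2a_\tau(z_\tau)Su\cdot Su+\hbar\sigma_\tau(z_\tau).
\end{align*}
Finally, $\gamma_{z,\tau}$ is the Gaussian that solves $i\hbar\partial_\tau\gamma_{z,\tau}=q_{z,\tau}^\w\gamma_{z,\tau}$ with $\gamma_{z,s}=g$. The index $z$ will often be omitted.

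\subsection{Discussion of the main results}
The short-time propagator of \cite{T} is
\begin{equation}\label{eq old}
U_0(t-s)\Big(\exp\Big(-i\int_s^t\sigma_\tau\circ S_{\tau-s}\,d\tau\Big)\Big)^\w .
\end{equation}
If a perturbation of quadratic growth is inserted in this formula, norm convergence may fail (Remark \ref{rem fail}). We apply it instead to each wave packet in its own moving frame. Set
\[
e_z=\exp\Big(-\frac i\hbar\int_s^tb_{z,\tau}\,d\tau\Big),\qquad
e^0_z=\exp\Big(-\frac i\hbar\int_s^tq_{z,\tau}\,d\tau\Big),
\]
and define
\begin{equation}\label{eq E}
E(t,s)\coloneqq W_{t,s}[e^\w\wt g],\qquad \wt g_z\coloneqq\big((e_z^0)^\w\big)^{-1}\gamma_{z,t}.
\end{equation}
When $\Lambda(t-s)$ is small, $\wt g_z$ is an explicit Gaussian close to $g$ (Lemma \ref{lem gauss}). It is chosen so that the scheme is exact for quadratic Hamiltonians. If $a=0$, then $\delta_t=0$, $z_t=S_{t-s}z$, $\wt g_z=g$, and $e_z$ is the symbol in \eqref{eq old} evaluated at $z+u$. The covariance formulas \eqref{eq cov} then show that \emph{$E(t,s)$ coincides with \eqref{eq old}}.

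For a subdivision $\Omega:s=t_0<\dots<t_L=t$ with mesh $\omega=\max_j(t_j-t_{j-1})$, let
\[
E(\Omega;t,s)=E(t_L,t_{L-1})\cdots E(t_1,t_0).
\]
In \cite{T} the error is written as $U_0(t-s)\rho^\w$ and measured by $\|\rho\|_{\Sjo}$. This norm is tied to a linear flow, and we need a substitute.

\begin{definition}\label{def norm}
Fix $\eps\in[0,1]$. Let $\cD_\tau(v)$ be the convex hull of
\[
\{J(\nabla h_\tau(y+v)-\nabla h_\tau(y)):y\in\rdd\}.
\]
An absolutely continuous curve $v:[s,t]\to\rdd$ is \emph{admissible} if $\dist(\dot v,\cD_\tau(v))\le\eps|v|$ for a.e.\ $\tau$. Let $\cG(t,s)$ be the set of maps $\kappa:\rdd\to\rdd$ such that, for all $z,z'$, some admissible curve has $v(s)=z-z'$ and $v(t)=\kappa(z)-\kappa(z')$. For Borel functions $F\ge0$ and $K$ on $\rdd\times\rdd$ put
\[
[F]_{t,s}=\sup_{\kappa\in\cG(t,s)}\int F(\kappa(z),z)\,dz,\qquad
\|K\|_{t,s}=\sup_{[F]_{t,s}\le1}\iint|K|F\,dw\,dz .
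\]
For an operator $\sB$ put $\|\sB\|_{t,s}=\|K_\sB\|_{t,s}$, where $K_\sB(w,z)=(2\pi\hbar)^{-d}\la\sB\pi(z)g,\pi(w)g\ra$.
\end{definition}

For $a=0$, $\eps=0$ and fixed $\hbar$, the norm $\|U_0(t-s)\rho^\w\|_{t,s}$ is equivalent to $\|\rho\|_{\Sjo}$ (Proposition \ref{prop norm}). Our error bounds involve two quantities:
\begin{align*}
\mu(\hbar)&=\sup_\tau\sum_k\min\{1,\sqrt\hbar\,\la k\ra\}\big(\|\Box_k\nabla^2a_\tau\|_\infty+\|\Box_k\sigma_\tau\|_\infty\big),\\
\Theta(\lambda)&=\int_s^t\sum_k\min\{1,\lambda\la k\ra^2\}\|\Box_k\sigma_\tau\|_\infty\,d\tau .
\end{align*}
We always have $\mu(\hbar)\le A$, and $\Theta(\lambda)\to\Theta(0)=0$ as $\lambda\to0$ by dominated convergence.

\begin{theorem}\label{thm main}
Fix $T>0$. There are $c,C>0$, depending only on $d,Q,A,T$, such that for $0<\hbar\le1$, $0\le\eps\le1$, $0<t-s\le T$ and every subdivision $\Omega$ of $[s,t]$ with $\Lambda\omega\le c\eps$,
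\begin{equation}\label{eq main}
\|E(\Omega;t,s)-U(t,s)\|_{t,s}\le C\cE,\qquad \cE\coloneqq\mu(\hbar)\,\omega\,(t-s)+\Theta(\Lambda\hbar\omega).
\end{equation}
In particular, whenever $\Lambda\omega\le c$,
\begin{equation}\label{eq main Mp}
\|E(\Omega;t,s)-U(t,s)\|_{M^p_\hbar\to M^p_\hbar}\le C\cE,\qquad1\le p\le\infty .
\end{equation}
\end{theorem}

Thus the scheme converges in norm as $\omega\to0$, uniformly in $\hbar$. We single out some special cases.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $a=0$ we may take $\eps=0$. The restriction on $\omega$ and the term $\Theta$ disappear, and we recover \cite[Theorem 1.1]{T}, including its estimate for symbols.
\item If $\sigma=0$, the error is at most $C\omega(t-s)$ for every real Hamiltonian with Hessian in $\Sjo$.
\item If $a$ and $\sigma$ do not depend on time, then $\mu(\hbar)\to0$ as $\hbar\to0$. The approximation is then asymptotically exact also in the semiclassical limit, with $\Omega$ fixed.
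\item If $\nabla^2a_\tau$ and $\sigma_\tau$ are bounded in $\Sjo_\theta$ with $0\le\theta\le1$, then $\mu(\hbar)=O(\hbar^{\theta/2})$. If $\sigma_\tau$ is bounded in $\Sjo_\theta$ with $0\le\theta\le2$, then $\Theta(\Lambda\hbar\omega)=O((\Lambda\hbar\omega)^{\theta/2})$.
\item A function $f\in H^{d+1}_{\mathrm{ul}}(\rd)$, regarded as a symbol, has $\Box_kf=0$ for $k\notin\bZ^d\times\{0\}$, and $\|\Box_kf\|_\infty=O(\la k\ra^{-d-1})$ by integration by parts. For the potentials of \cite[Theorem 1.1]{N19} our error is therefore $O(\hbar^{\theta/2}\omega)$ on every $M^p_\hbar$, for each $\theta<1$. The bound proved there is $O(\omega)$ on $L^2$.
\end{enumerate}
The approximants in \cite{N19} are Fujiwara's, and we make no claim about those at our level of regularity.

If $\Lambda>0$ and $\sigma$ is merely in $\Sjo$, Theorem \ref{thm main} gives convergence but no power of $\omega$. Any power can be reached, in all cases, if we give up the exponential form. Put
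\[
\Gamma(t,s)=W_{t,s}[\gamma_t],\qquad G(t,s)=W_{t,s}[(b_t-q_t)^\w\gamma_t],
\]
and for $N\ge1$ let $E^{(N)}(t,s)$ be the operator
\begin{equation}\label{eq EN}
\Gamma(t,s)+\sum_{n=1}^N\Big(\frac{-i}\hbar\Big)^n\int\limits_{s<\tau_1<\dots<\tau_n<t}\Gamma(t,\tau_n)G(\tau_n,\tau_{n-1})\cdots G(\tau_1,s)\,d\tau_1\cdots d\tau_n .
\end{equation}
Let $E^{(N)}(\Omega;t,s)$ be the corresponding product over the slices.

\begin{theorem}\label{thm high}
For $N\ge1$ there is $C_N=C_N(d,Q,A,T)$ such that for $0<\hbar\le1$, $0\le\eps\le1$, $0<t-s\le T$ and every subdivision $\Omega$,
\[
\|E^{(N)}(\Omega;t,s)-U(t,s)\|_{t,s}\le C_N\cE_N,\qquad\cE_N\coloneqq\mu(\hbar)^{N+1}\omega^N(t-s).
\]
The same bound holds in the operator norm on $M^p_\hbar$, $1\le p\le\infty$.
\end{theorem}

We turn to integral kernels. Write $\sk_\sB$ for the Schwartz kernel of $\sB$, and $\sx(x,\xi)=x$. Let $\cC$ be a compact convex set of real symmetric $2d\times2d$ matrices such that
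\begin{equation}\label{eq coarse}
\varrho(v)\coloneqq\sup_{\tau,y}\dist\big(\nabla h_\tau(y+v)-\nabla h_\tau(y),\,\cC v\big)=o(|v|)\quad\text{as }|v|\to\infty .
\end{equation}
If $\cC$ contains all the Hessians $\nabla^2h_\tau(y)$, then $\varrho\equiv0$, but much smaller sets may satisfy \eqref{eq coarse}. The set $\te(\cC)$ of \emph{exceptional times} consists of those $\Delta>0$ for which some non-zero absolutely continuous curve on $[0,\Delta]$ satisfies
\[
\dot v\in J\cC v\ \text{ a.e.},\qquad\sx(v(0))=\sx(v(\Delta))=0 .
\]

\begin{theorem}\label{thm ker}
Assume \eqref{eq coarse}, and let $t-s\in(0,T]\setminus\te(\cC)$ and $\Psi\in C_c^\infty(\rdd)$. There are $c',C'>0$, independent of $\hbar$ and $\Omega$, with the following property. If $\Lambda\omega\le c'$, the kernels of $U(t,s)$ and $E(\Omega;t,s)$ are bounded and continuous, and their difference $\sk$ satisfies
\begin{equation}\label{eq ker}
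\|\sk\|_{L^\infty(\rdd)}+\sup_{X\in\rdd}\Big\|\Psi\Big(\frac{\cdot-X}{\sqrt\hbar}\Big)\sk\Big\|_{\cF L^1}\le C'\hbar^{-d}\cE .
\end{equation}
If $\varrho\equiv0$, then $\hbar^{-d}$ can be replaced by $\hbar^{-d/2}$. The same statements hold for $E^{(N)}(\Omega;t,s)$, with $\cE_N$ in place of $\cE$ and no restriction on $\omega$.
\end{theorem}

There are two main examples. First, suppose that $a$ is the sum of a symbol with bounded gradient and a potential whose Hessian tends to $0$ as $|x|\to\infty$, both uniformly in time. Then $\cC=\{\nabla^2Q\}$ satisfies \eqref{eq coarse}, and $\te(\cC)$ is the set of times at which the upper right block of $S_\tau$ is singular. This is the exceptional set of \cite{NT20,T}. So the convergence of kernels in \cite[Theorem 1.2]{T} holds, at the same times and uniformly on $\rdd$, for unbounded perturbations such as $\la x\ra^{3/2}$ plus a rough bounded term. No smallness of $t-s$ is needed, and for $Q=|\xi|^2/2$ every positive time is allowed. For smooth subquadratic potentials, the exact kernel at these times was studied in \cite{Y,KRY}.

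Second, let $Q=|\xi|^2/2$ and $a_t=a_t(x)$ with $\nabla_x^2a_t\le\nu^2I$. Take $\cC=\{\operatorname{diag}(M,I):-\Lambda I\le M\le\nu^2I\}$, so that $\varrho\equiv0$. If $\Delta\in\te(\cC)$, then $x=\sx(v)$ is non-zero, and integration by parts and Wirtinger's inequality give
\[
\int_0^\Delta|\dot x|^2\le\nu^2\int_0^\Delta|x|^2\le\frac{\nu^2\Delta^2}{\pi^2}\int_0^\Delta|\dot x|^2 .
\]
Hence Theorem \ref{thm ker} applies for $0<t-s<\pi/\nu$. This interval cannot be enlarged, since the kernel for $a=\nu^2|x|^2/2$ at time $\pi/\nu$ is a multiple of the Dirac mass on $x+y=0$.

Several ingredients below are known. The exponential symbol comes from \cite{T}. The functions $\gamma_{z,\tau}$ are the thawed Gaussians of Heller and Hagedorn \cite{He,Ha}. For smooth Hamiltonians, their superpositions are analysed in \cite{BBCN,CGN}, and a time-sliced version in \cite{BL}. Correcting a wave packet parametrix by a Volterra series, as in \eqref{eq EN}, is the method of \cite{Ta,CNR}, and bounding a kernel through its phase-space representation is an idea used in \cite{KT}. The passage from one slice to many is Fujiwara's \cite{F80}. What we add is the scheme \eqref{eq E}, the norm of Definition \ref{def norm}, and the estimates in this norm for rough unbounded symbols, chiefly Lemma \ref{lem local}.

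\section{Preliminary results}
\subsection{Notation and rescaling}\label{sec not}
Denote the data in \eqref{eq schro} by $a^\circ,\sigma^\circ$ from now on. The unitary dilation $f\mapsto\hbar^{d/4}f(\sqrt\hbar\,\cdot)$ turns $U$, $E$, $E^{(N)}$, the norm $\|\cdot\|_{t,s}$ and the operator norm on $M^p_\hbar$ into the same objects with Planck constant $1$ and data
\[
Q,\qquad a_\tau=\hbar^{-1}a^\circ_\tau(\sqrt\hbar\,\cdot),\qquad\sigma_\tau=\sigma^\circ_\tau(\sqrt\hbar\,\cdot).
\]
\emph{We work with these rescaled objects in the rest of the paper.} The quantities $\Lambda$, $\mu=\mu(\hbar)$, $\Theta$ and $\varrho$ are still those of the original data. Note that $\|\nabla^2a_\tau\|_\infty\le\Lambda$.

All time intervals have length at most $T$. Unless otherwise stated, constants depend only on $d,Q,A,T$ and the displayed indices. A \emph{bounded family} is a Borel family $\phi=(\phi_z)$ in $\cS(\rd)$ whose seminorms are bounded by such constants. For any family we put
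\[
|\phi|_*=\int_{\rdd}\sup_z|V\phi_z(w)|\,dw .
\]
Bounded families have $|\phi|_*\le C$, and $|\pi(y)\phi|_*=|\phi|_*$ if $y$ does not depend on $z$. Integrals of operators are understood in the strong sense.

\subsection{Weyl pseudodifferential operators}
We use the following standard identities \cite{Fo}:
\begin{equation}\label{eq cov}
\begin{gathered}
\pi(z)^{-1}\rho^\w\pi(z)=\rho(\cdot+z)^\w,\qquad \pi(z)\rho^\w=\big(e^{iJz\cdot u}\rho(u-z/2)\big)^\w,\\
U_0(\tau)^{-1}\rho^\w U_0(\tau)=(\rho\circ S_\tau)^\w,\qquad U_0(\tau)\pi(z)=\pi(S_\tau z)U_0(\tau).
\end{gathered}
\end{equation}
Moreover $\la\rho^\w\phi,\phi'\ra=\int\rho\,\cW(\phi,\phi')\,du$, where the Wigner transform $\cW$ is continuous from $\cS(\rd)\times\cS(\rd)$ to $\cS(\rdd)$. Hence
\begin{equation}\label{eq wig}
\la\rho^\w\phi,\pi(w)\phi'\ra=\int e^{-iJw\cdot u}\rho(u+w/2)\,\cW(\phi,\phi')(u)\,du .
\end{equation}
Let $\Sigma^j$ be the space with norm $\sum_{|\alpha|\le j}\|(u^\alpha)^\w f\|_{L^2}$. If $|\partial^\alpha m(u)|\le C_\alpha\la u\ra^n$ for all $\alpha$, then $m^\w:\Sigma^{j+n}\to\Sigma^j$ is bounded, by the Calder\'on--Vaillancourt theorem. In particular such operators preserve bounded families.

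\begin{lemma}\label{lem osc}
Let $\Phi,m$ be smooth functions on $\rdd$ such that, for some $A_0,A_1,n\ge0$,
\begin{gather*}
|\nabla\Phi(u)|\le C+|u|,\qquad|\partial^\alpha\Phi|\le C_\alpha\quad(|\alpha|\ge2),\\
|\partial^\alpha\im\Phi|\le C_\alpha,\qquad|\partial^\alpha m(u)|\le C_\alpha(A_0+A_1\la u\ra^n)\quad(|\alpha|\ge0).
\end{gather*}
Then, for $\phi$ in a bounded subset of $\cS(\rd)$ and $\zeta,w\in\rdd$,
\[
\big|V\big((e^{-i\Phi}e^{i\zeta\cdot u}m)^\w\phi\big)(w)\big|\le \frac{C_n(A_0+A_1\la\zeta\ra^n)}{\la w+J\zeta-J\nabla\re\Phi(w/2)\ra^{2d+1}} .
\]
\end{lemma}
\begin{proof}
Put $Y=Jw-\zeta+\nabla\re\Phi(w/2)$ and
\[
\Phi_w(u)=\Phi(u+w/2)-\re\Phi(w/2)-\nabla\re\Phi(w/2)\cdot u .
\]
By \eqref{eq wig}, the left-hand side is the modulus of
\[
\int e^{-iY\cdot u}\,e^{-i\Phi_w(u)}m(u+w/2)\,\cW(\phi,g)(u)\,du .
\]
We have $|\partial^\alpha e^{-i\Phi_w}|\le C_\alpha\la u\ra^{|\alpha|}$ uniformly in $w$. Integration by parts gives the bound $C_{n,N}(A_0+A_1\la w\ra^n)\la Y\ra^{-N}$ for every $N$. Also $|w|\le|Y|+|\zeta|+C+|w|/2$, so $\la w\ra\le C\la\zeta\ra\la Y\ra$. It remains to note that $J^{-1}Y=w+J\zeta-J\nabla\re\Phi(w/2)$.
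\end{proof}

\subsection{Some facts about the Sj\"ostrand class}
Symbols in $\Sjo$ give bounded operators on $L^2$, with norm at most $C\|\cdot\|_{\Sjo}$ \cite{Sj}. We also use repeatedly the following elementary facts. If the spectrum of $f\in L^\infty$ lies in the ball of centre $\zeta$ and radius $R$, then by Bernstein's inequality
\begin{equation}\label{eq bern}
f=e^{i\zeta\cdot u}m,\qquad\|\partial^\alpha m\|_\infty\le R^{|\alpha|}\|f\|_\infty .
\end{equation}
Moreover $\|\Box_kf\|_\infty\le C\|f\|_\infty$, and $\Box_kf=0$ unless $|k-\zeta|\le R+\sqrt{2d}$.

Fix a real even $\chi\in C_c^\infty(\rdd)$ equal to $1$ on the unit ball. Write $f^\flat=\chi(D)f$ and $f^\sharp=f-f^\flat$, and set
\[
\beta_\tau=a^\sharp_\tau+\sigma^\sharp_\tau,\qquad c_k(\tau)=\|\Box_k\beta_\tau\|_\infty .
\]
This splitting is used only in the proofs.

\begin{lemma}\label{lem split}
The following bounds hold for every $\tau$.
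\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\|\partial^\alpha\nabla^2a_\tau^\flat\|_\infty\le C_\alpha\Lambda$ and $\|\partial^\alpha\sigma_\tau^\flat\|_\infty\le C_\alpha$. If $|\alpha|\ge1$, both norms are also at most $C_\alpha\mu$.
\item $\|a^\sharp_\tau\|_{\Sjo_2}\le C\min\{\Lambda,\mu\}$ and $\|\sigma^\sharp_\tau\|_{\Sjo}\le C\mu$. Hence $\sum_kc_k(\tau)\le C\mu$.
\item For every $\eta\ge0$,
\[
\sum_k\min\{1,\eta\la k\ra^2\}c_k(\tau)\le C\eta\mu+C\sum_j\min\{1,\eta\hbar\la j\ra^2\}\|\Box_j\sigma^\circ_\tau\|_\infty .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be $\sigma_\tau$ or an entry of $\nabla^2a_\tau$. Then $f=f^\circ(\sqrt\hbar\,\cdot)=\sum_jf_j$, where $f^\circ$ is the corresponding original function and $f_j=(\Box_jf^\circ)(\sqrt\hbar\,\cdot)$. The spectrum of $f_j$ lies in the ball of centre $\sqrt\hbar j$ and radius $\sqrt{2d\hbar}$. For all $\alpha$ we have $\|\partial^\alpha f_j^\flat\|_\infty\le C_\alpha\|f_j\|_\infty$. For $|\alpha|\ge1$ we also have
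\[
\|\partial^\alpha f_j^\flat\|_\infty\le C_\alpha\|\nabla f_j\|_\infty\le C_\alpha\sqrt\hbar\la j\ra\|f_j\|_\infty .
\]
Summing over $j$ gives (i).

Next, $\|\Box_kf_j^\sharp\|_\infty\le C\|f_j\|_\infty$, and $\Box_kf_j^\sharp=0$ unless $\sqrt\hbar\la j\ra\ge1/C$ and $|k-\sqrt\hbar j|\le C$. For each $j$ this leaves a bounded number of indices $k$, and they satisfy $\la k\ra\le C\sqrt\hbar\la j\ra$. This proves the parts of (ii) and (iii) that concern $\sigma^\sharp$, and shows that $\|\nabla^2a_\tau^\sharp\|_{\Sjo}\le C\min\{\Lambda,\mu\}$.

Finally, $a^\sharp_\tau$ has no spectrum in the open unit ball. Hence $\Box_ka^\sharp_\tau$ is obtained from $\Box_k\operatorname{tr}\nabla^2a^\sharp_\tau$ by the Fourier multiplier $-|\zeta|^{-2}$, smoothly cut off to $\{|\zeta|\ge1/2,\ |\zeta-k|\le C\}$. Its kernel has $L^1$ norm at most $C\la k\ra^{-2}$. This completes (ii), and bounds the contribution of $a^\sharp$ to (iii) by $C\eta\mu$.
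\end{proof}

Accordingly, with $S=S_{\tau-s}$, we decompose
\begin{equation}\label{eq dec}
b_{z,\tau}=q_{z,\tau}+r_{z,\tau}+\wt\beta_{z,\tau},\qquad\wt\beta_{z,\tau}(u)=\beta_\tau(z_\tau+Su).
\end{equation}
Let $T_jf$ be the Taylor polynomial of degree $j$ of $f$ at $z_\tau$. Then $r_{z,\tau}(u)$ is the value at $z_\tau+Su$ of
\[
(a^\flat_\tau-T_2a^\flat_\tau)+(\sigma^\flat_\tau-T_0\sigma^\flat_\tau)-T_2a^\sharp_\tau-T_0\sigma^\sharp_\tau .
\]
The norm of $\Sjo_2$ controls the derivatives of order at most two in $L^\infty$. Therefore Lemma \ref{lem split} and \eqref{eq bern} give
\begin{gather}
|\partial^\alpha r_{z,\tau}(u)|\le C_\alpha\mu\la u\ra^3,\label{eq r}\\
\wt\beta_{z,\tau}=\sum_ke^{i\zeta_{k,\tau}\cdot u}m_{k,z,\tau},\qquad\zeta_{k,\tau}=S^\top k,\qquad\|\partial^\alpha m_{k,z,\tau}\|_\infty\le C_\alpha c_k(\tau).\label{eq atoms}
\end{gather}
It is important that the frequencies $\zeta_{k,\tau}$ do not depend on $z$. We also have
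\begin{equation}\label{eq q+r}
(q_{z,\tau}+r_{z,\tau})(u)=(a_\tau^\flat+\sigma^\flat_\tau)(z_\tau+Su)-a_\tau(z_\tau)-\nabla a_\tau(z_\tau)\cdot Su .
\end{equation}
By Lemma \ref{lem split} again, both $f=q_{z,\tau}$ and $f=q_{z,\tau}+r_{z,\tau}$ satisfy
\begin{equation}\label{eq smooth}
\begin{gathered}
|f(u)|\le C(1+\Lambda|u|^2),\qquad|\nabla f(u)|\le C(1+\Lambda|u|),\\
|\partial^\alpha f|\le C_\alpha\quad(|\alpha|\ge2),\qquad|\partial^\alpha\im f|\le C_\alpha\quad(|\alpha|\ge0).
\end{gathered}
\end{equation}
Apply Lemma \ref{lem osc} with $\Phi=0$ to the terms of \eqref{eq dec} and \eqref{eq atoms}, and use $b_\tau^\w\pi(y)=\pi(y)b_\tau(\cdot+y)^\w$. For every bounded family $\phi$ and every $y\in\rdd$ we obtain
\begin{equation}\label{eq env}
|(b_\tau-q_\tau)^\w\phi|_*\le C\mu,\qquad|b_\tau^\w\pi(y)\phi|_*\le C(1+\Lambda\la y\ra^2).
\end{equation}

\subsection{Propagators and quadratic Hamiltonians}\label{sec prop}
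We recall the standard construction of the propagator, since our data are only measurable in time. Let $p_\tau$ be a real symbol, Borel in $\tau$, with
\[
|\partial^\alpha p_\tau(u)|\le C_\alpha\ell(\tau)\la u\ra^{(2-|\alpha|)_+},\qquad\ell\in L^1_{\mathrm{loc}} .
\]
The bounded symbols $p_{n,\tau}=\chi(\cdot/n)p_\tau$ obey the same estimates, uniformly in $n$. For $|\alpha|\le j$, the commutator $[(u^\alpha)^\w,p_{n,\tau}^\w]$ has norm at most $C_j\ell(\tau)$ from $\Sigma^j$ to $L^2$. By Gronwall's inequality, the unitary propagators of $p_{n,\tau}^\w$ are bounded on $\Sigma^j$ by $\exp(C_j|\int_s^t\ell|)$. Also, $(p_\tau-p_{n,\tau})^\w$ has norm at most $C_j\ell(\tau)/n$ from $\Sigma^{j+3}$ to $\Sigma^j$. By Duhamel's formula these propagators converge on $\cS$. The limit is the unitary propagator of $p_\tau^\w$, and has the same bounds on $\Sigma^j$.

This applies to $p_\tau=Q+a_\tau^\flat$. The remaining operator $(a_\tau^\sharp+\sigma_\tau)^\w$ is uniformly bounded on $L^2$, so the Dyson series defines $U(t,s)$. We have $\|U(t,s)\|_{L^2\to L^2}\le C$ and $U(t,\tau)U(\tau,s)=U(t,s)$. If the curve $\psi$ is absolutely continuous in every $\Sigma^j$, then
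\begin{equation}\label{eq duh}
\psi(t)=U(t,\tau)\psi(\tau)-i\int_\tau^tU(t,\tau')(i\partial_{\tau'}-H_{\tau'}^\w)\psi(\tau')\,d\tau' .
\end{equation}

We also need Mehler's formula \cite{Ho}, in the following form. If $M$ is real symmetric with $\|M\|\le1$, then $M'=2J^{-1}\operatorname{artanh}(JM/2)$ is real symmetric and
\begin{equation}\label{eq mehler}
\big(e^{-\frac i2Mu\cdot u}\big)^\w=\det\big(I-\tfrac14(JM)^2\big)^{-1/4}\exp\big(-\tfrac i2(M'u\cdot u)^\w\big).
\end{equation}

\begin{lemma}\label{lem gauss}
For $s\le\tau\le t$ the family $\gamma_\tau$ is bounded. If $\Lambda(t-s)\le c$ with $c$ small enough, then $\wt g$ in \eqref{eq E} is well defined, and $\wt g$ and $(\wt g-\gamma_\tau)/(t-s)$ are bounded families.
\end{lemma}
\begin{proof}
The symbol $q_\tau$ is a real quadratic form plus a constant, with bounded coefficients. The bounds on $\Sigma^j$ above show that $\gamma_\tau$ is bounded, and the equation then gives $\gamma_t-\gamma_\tau=O(t-s)$ in $\cS$. Next, $e^0_z$ is a scalar $1+O(t-s)$, bounded away from zero, times $e^{-\frac i2Mu\cdot u}$ with $\|M\|\le C\Lambda(t-s)\le1$. By \eqref{eq mehler}, the inverse of $(e_z^0)^\w$ is a scalar $1+O(t-s)$ times the time-one propagator of a real quadratic form with coefficients $O(t-s)$. Hence $\wt g-\gamma_t=O(t-s)$ in $\cS$.
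\end{proof}

\begin{remark}\label{rem fail}
Take $Q=0$ and use \eqref{eq old} with $a=|u|^2/2$ in place of $\sigma$. By \eqref{eq mehler}, a slice of length $\Delta\le1$ gives $(1+\Delta^2/4)^{-d/2}\exp(-2i\arctan(\Delta/2)a^\w)$. The product over $\Omega$ is $\lambda e^{-i(t-s-\vartheta)a^\w}$, where $\lambda\to1$ and $0<\vartheta\to0$ as $\omega\to0$. Its distance from $e^{-i(t-s)a^\w}$ in operator norm is $\sup_{n\in\bZ,\,n\ge0}|\lambda e^{i\vartheta(n+d/2)}-1|$, which tends to $2$.
\end{remark}

\subsection{Operators concentrated along admissible maps}
The flow $z\mapsto z_t$ belongs to $\cG(t,s)$. The set $\cG(t,s)$ is stable under adding constants, and $\cG(s,s)$ consists of the translations. Concatenation of curves gives $\cG(t,\tau)\circ\cG(\tau,s)\subset\cG(t,s)$. Admissible curves satisfy $|\dot v|\le C|v|$, so
\[
C^{-1}|z-z'|\le|\kappa(z)-\kappa(z')|\le C|z-z'|,\qquad\kappa\in\cG(t,s).
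\]
By invariance of domain, each such $\kappa$ is a homeomorphism of $\rdd$ onto itself.

By Tonelli's theorem, $\|\cdot\|_{t,s}$ satisfies the triangle inequality for series and integrals. We use this without further comment.

\begin{proposition}\label{prop norm}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $|K(w,z)|\le\Xi(w-\kappa(z))$ with $\kappa\in\cG(t,s)$, then $\|K\|_{t,s}\le\|\Xi\|_{L^1}$.
\item If $|K(w,z)|\le\int|K_1(w,y)||K_2(y,z)|\,dy$ and $s\le\tau\le t$, then $\|K\|_{t,s}\le C\|K_1\|_{t,\tau}\|K_2\|_{\tau,s}$. In particular $\|\sB_1\sB_2\|_{t,s}\le C\|\sB_1\|_{t,\tau}\|\sB_2\|_{\tau,s}$ for bounded operators on $L^2$.
\item If $\sB:\cS\to\cS'$ is continuous and $\|\sB\|_{t,s}<\infty$, then $\sB$ extends to $M^p$ with norm at most $C\|\sB\|_{t,s}$, for $1\le p\le\infty$.
\item If $a=0$ and $\eps=0$, then $\|U_0(t-s)\rho^\w\|_{t,s}$ is equivalent to $\|\rho\|_{\Sjo}$, uniformly for $0\le t-s\le T$.
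\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\iint|K|F\le\int\Xi(y)\int F(\kappa(z)+y,z)\,dz\,dy\le\|\Xi\|_{L^1}[F]_{t,s}$.

(ii) Let $[F]_{t,s}\le1$ and put $F_2(y,z)=\int|K_1(w,y)|F(w,z)\,dw$. Fix $\kappa_2\in\cG(\tau,s)$ and put $F_1(w,y)=F(w,\kappa_2^{-1}(y))$. For $\kappa_1\in\cG(t,\tau)$, the substitution $y=\kappa_2(z)$ gives
\[
\int F_1(\kappa_1(y),y)\,dy\le C\int F(\kappa_1\kappa_2(z),z)\,dz\le C .
\]
So $[F_1]_{t,\tau}\le C$, and the same substitution gives
\[
\int F_2(\kappa_2(z),z)\,dz\le C\iint|K_1|F_1\le C\|K_1\|_{t,\tau}.
\]
Thus $[F_2]_{\tau,s}\le C\|K_1\|_{t,\tau}$, and $\iint|K|F\le\iint|K_2|F_2\le C\|K_1\|_{t,\tau}\|K_2\|_{\tau,s}$. For operators, the inversion formula gives $K_{\sB_1\sB_2}(w,z)=\int K_{\sB_1}(w,y)K_{\sB_2}(y,z)\,dy$.

(iii) If $F(w,z)=f_1(w)f_2(z)$, H\"older's inequality gives $[F]_{t,s}\le C\|f_1\|_{L^{p'}}\|f_2\|_{L^p}$. So the integral operator with kernel $|K_\sB|$ has norm at most $C\|\sB\|_{t,s}$ on $L^p$. The identity $V\sB f=\int K_\sB(\cdot,z)Vf(z)\,dz$ holds on $\cS$ and defines the extension.

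(iv) Now $\cG(t,s)$ consists of the maps $z\mapsto S_{t-s}(z+y)$, $y\in\rdd$. By duality of mixed Lebesgue norms,
\[
\|\sB\|_{t,s}=\int\sup_z|K_\sB(S_{t-s}(z+y),z)|\,dy .
\]
For $\sB=U_0(t-s)\rho^\w$, formulas \eqref{eq cov} and \eqref{eq wig} show that $|K_\sB(S_{t-s}(z+y),z)|$ is
\[
(2\pi)^{-d}\Big|\int e^{-iJy\cdot u}\rho(u+z+y/2)\,\cW(g,U_0(s-t)g)(u)\,du\Big| .
\]
We obtain the usual short-time Fourier transform norm of $\Sjo$, with a window that ranges over a compact subset of $\cS\setminus\{0\}$. These norms are uniformly equivalent to ours \cite{BO}. This computation goes back to \cite{Gr,CGNR}.
\end{proof}

\begin{lemma}\label{lem W}
Suppose that $|V\phi_z(w)|\le\Xi(w-y(z))$ with $\Xi\in L^1$, and that $\kappa(z)=z_t+S_{t-s}y(z)$ belongs to $\cG(t,s)$. Then $\|W_{t,s}[\phi]\|_{t,s}\le C\|\Xi\|_{L^1}$. In particular, $\|W_{t,s}[\phi]\|_{t,s}\le C|\phi|_*$ for every family.
\end{lemma}
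\begin{proof}
Since $\|\phi_z\|_{L^2}\le\|\Xi\|_{L^1}$, the integral \eqref{eq W} converges in $L^2$ for $f\in\cS$. Expand $\phi_z$ by the inversion formula and use \eqref{eq cov}. This gives
\[
K_1(w,z)\coloneqq|\la\pi(z_t)U_0(t-s)\phi_z,\pi(w)g\ra|\le\Xi_1(w-\kappa(z)),
\]
where $\Xi_1=(\Xi\circ S_{t-s}^{-1})*|VU_0(t-s)g|$ has $L^1$ norm at most $C\|\Xi\|_{L^1}$. Furthermore
\[
|K_{W_{t,s}[\phi]}(w,z')|\le\int K_1(w,z)\,|Vg(z-z')|\,dz .
\]
Apply Proposition \ref{prop norm} (i), and then (ii) with $\tau=s$.
\end{proof}

\section{Proof of the main results}
\subsection{Preliminary estimates}
We first compute the equation in the moving frame. By \eqref{eq cov}, $\partial_\tau\pi(z_\tau)=i\pi(z_\tau)(J\dot z_\tau\cdot(u+z_\tau/2))^\w$. Since $J\dot z_\tau=-\nabla h_\tau(z_\tau)$, the definition of $\delta_\tau$ gives
\[
i\partial_\tau\big(e^{i\delta_\tau}\pi(z_\tau)\big)=e^{i\delta_\tau}\pi(z_\tau)\big(h_\tau(z_\tau)+\nabla h_\tau(z_\tau)\cdot u\big)^\w .
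\]
On the other hand,
\[
H_\tau(z_\tau+u)=h_\tau(z_\tau)+\nabla h_\tau(z_\tau)\cdot u+Q(u)+b_{z,\tau}(S_{\tau-s}^{-1}u).
\]
Using \eqref{eq cov} again, for a curve $\phi_\tau$ that is absolutely continuous in every $\Sigma^j$ we get
\[
(i\partial_\tau-H_\tau^\w)\,e^{i\delta_\tau}\pi(z_\tau)U_0(\tau-s)\phi_\tau=e^{i\delta_\tau}\pi(z_\tau)U_0(\tau-s)(i\partial_\tau-b_{z,\tau}^\w)\phi_\tau .
\]
Insert this in \eqref{eq duh} and integrate against $Vf(z)$, $f\in\cS$. The choice $\phi_\tau=\gamma_{z,\tau}$ gives
\begin{equation}\label{eq volt}
U(t,s)=\Gamma(t,s)-i\int_s^tU(t,\tau)G(\tau,s)\,d\tau .
\end{equation}
For a time-independent family $\phi=\pi(y)\phi'$, with $\phi'$ bounded and $y$ fixed, we obtain
\begin{equation}\label{eq transp}
W_{t,s}[\phi]-U(t,\tau)W_{\tau,s}[\phi]=i\int_\tau^tU(t,\tau')W_{\tau',s}[b_{\tau'}^\w\phi]\,d\tau' .
\end{equation}
In both cases Fubini's theorem applies, because the windows are bounded in $L^2$ by \eqref{eq env}.

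\begin{lemma}\label{lem U}
We have $\|U(t,s)\|_{t,s}\le C$ and
\[
\|E^{(N)}(t,s)-U(t,s)\|_{t,s}\le C_N\mu^{N+1}(t-s)^{N+1}.
\]
\end{lemma}
\begin{proof}
By Lemmas \ref{lem gauss} and \ref{lem W} and by \eqref{eq env}, $\|\Gamma(t,s)\|_{t,s}\le C$ and $\|G(t,s)\|_{t,s}\le C\mu$. Iterating \eqref{eq volt} produces the terms of \eqref{eq EN}. The remainder after $n$ steps has operator norm at most $C(C\mu T)^n/n!$ on $L^2$, so $U(t,s)$ is the sum of the full series. By Proposition \ref{prop norm} (ii), its $n$-th term has norm $\|\cdot\|_{t,s}$ at most $C(C\mu(t-s))^n/n!$. Summing over $n\ge0$ and over $n>N$ gives the two claims.
\end{proof}

In the rest of this subsection we write
\[
\Delta=t-s,\qquad\eta=\Lambda\Delta .
\]
The symbol $e_z$ has an unbounded phase, so it moves wave packets by an amount that is unbounded and depends on $z$. The next lemma shows that these displacements are admissible; this is the reason for the parameter $\eps$. Set
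\[
X_z(w)=\int_s^tS_{\tau-s}^{-1}J\big(\nabla a_\tau(z_\tau+\tfrac12S_{\tau-s}w)-\nabla a_\tau(z_\tau)\big)\,d\tau .
\]

\begin{lemma}\label{lem kick}
Let $\eta\le c\eps$ with $c$ small enough, and let $\lambda\in[0,1]$, $y_0\in\rdd$. The equation $y=y_0+\lambda X_z(y)$ has a unique solution $y(z)$, and
\begin{equation}\label{eq lower}
|w-y_0-\lambda X_z(w)|\ge\tfrac12|w-y(z)|,\qquad w\in\rdd .
\end{equation}
Moreover, $\kappa(z)=z_t+S_\Delta y(z)$ belongs to $\cG(t,s)$.
\end{lemma}
\begin{proof}
The flow is bi-Lipschitz and $\|\nabla^2a_\tau\|_\infty\le\Lambda$, so
\[
|X_z(w)-X_{z'}(w')|\le C\eta(|z-z'|+|w-w'|).
\]
If $C\eta\le1/2$, the contraction principle gives $y(z)$, the bound \eqref{eq lower}, and $|y(z)-y(z')|\le C\eta|z-z'|$. Put $\hat z_\tau=z_\tau+\frac12S_{\tau-s}y(z)$ and
\[
Z_\tau(z)=z_\tau+S_{\tau-s}\Big(y_0+\lambda\int_s^\tau S_{\tau'-s}^{-1}J\big(\nabla a_{\tau'}(\hat z_{\tau'})-\nabla a_{\tau'}(z_{\tau'})\big)\,d\tau'\Big).
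\]
Then $Z_s(z)=z+y_0$, $Z_t(z)=\kappa(z)$, and
\[
\dot Z_\tau=J\nabla Q(Z_\tau)+(1-\lambda)J\nabla a_\tau(z_\tau)+\lambda J\nabla a_\tau(\hat z_\tau).
\]
The curve $v(\tau)=Z_\tau(z)-Z_\tau(z')$ joins $z-z'$ to $\kappa(z)-\kappa(z')$. It differs from each of $z_\tau-z'_\tau$ and $\hat z_\tau-\hat z'_\tau$ by at most $C\eta|z-z'|$. For small $c$ this implies $|z-z'|\le C|v(\tau)|$. Hence $\dot v$ is within $C\Lambda\eta|v|$ of
\[
(1-\lambda)J\big(\nabla h_\tau(z'_\tau+v)-\nabla h_\tau(z'_\tau)\big)+\lambda J\big(\nabla h_\tau(\hat z'_\tau+v)-\nabla h_\tau(\hat z'_\tau)\big),
\]
which lies in $\cD_\tau(v)$. For small $c$ we have $C\Lambda\eta\le CAc\eps\le\eps$, so $v$ is admissible.
\end{proof}

We can now prove the main short-time estimate.

\begin{lemma}\label{lem local}
If $\eta\le c\eps$ with $c$ small enough, then
\[
\|E(t,s)-U(t,s)\|_{t,s}\le C\err,\qquad\err\coloneqq\mu\Delta^2+\int_s^t\sum_k\min\{1,\eta\la k\ra^2\}c_k(\tau)\,d\tau .
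\]
\end{lemma}
\begin{proof}
We write $W=W_{t,s}$, and $O(\err)$ for an operator whose norm $\|\cdot\|_{t,s}$ is at most $C\err$. Since $\sum_kc_k(\tau)\le C\mu$,
\begin{equation}\label{eq min}
\int_s^t\sum_k\min\{1,\Delta+\eta\la k\ra^2\}c_k(\tau)\,d\tau\le C\err .
\end{equation}

\emph{Step 1: expansion of the symbol.} For $0\le\nu\le1$ put
\[
P=\int_s^tr_\tau\,d\tau,\qquad B=\int_s^t\wt\beta_\tau\,d\tau,\qquad\Phi_\nu=\int_s^tq_\tau\,d\tau+\nu P .
\]
Then $e^0=e^{-i\Phi_0}$ and $e=e^{-i\Phi_1}e^{-iB}$, so that
\begin{equation}\label{eq expand}
e=e^0-i(P+B)+\rho_1+\rho_2+\rho_3,
\end{equation}
where
\begin{align*}
\rho_1&=e^{-i\Phi_1}-e^{-i\Phi_0}+iP=-\int_0^1\!\!\int_0^1e^{-i\lambda\Phi_\nu}P\Phi_\nu\,d\lambda\,d\nu,\\
\rho_2&=-i(e^{-i\Phi_1}-1)B,\\
\rho_3&=e^{-i\Phi_1}(e^{-iB}-1+iB).
\end{align*}
By \eqref{eq r} and \eqref{eq smooth},
\begin{equation}\label{eq PPhi}
|\partial^\alpha P|\le C_\alpha\mu\Delta\la u\ra^3,\qquad|\partial^\alpha\Phi_\nu|\le C_\alpha(\Delta+\eta\la u\ra^2).
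\end{equation}
By \eqref{eq smooth} we also have $|\nabla\Phi_\nu(u)|\le C+C\eta|u|$. For small $c$, all the phases $\lambda\Phi_\nu$ with $\lambda,\nu\in[0,1]$ therefore satisfy the hypotheses of Lemma \ref{lem osc}, uniformly in $z$.

Formula \eqref{eq q+r}, the identity $JS^\top=S^{-1}J$ and the boundedness of $\nabla a^\sharp_\tau$ and $\nabla\sigma_\tau^\flat$ give
\[
|J\nabla\re\Phi_1(w/2)-X_z(w)|\le C .
\]
Combine Lemma \ref{lem osc}, Lemma \ref{lem kick} with $y_0=-J\zeta$, and Lemma \ref{lem W}. If $\lambda\in[0,1]$ and $\zeta$ do not depend on $z$, and $|\partial^\alpha m_z(u)|\le C_\alpha(A_0+A_1\la u\ra^2)$, we obtain
\begin{equation}\label{eq key}
\big\|W\big[(e^{-i\lambda\Phi_1}e^{i\zeta\cdot u}m)^\w\wt g\big]\big\|_{t,s}\le C(A_0+A_1\la\zeta\ra^2).
\end{equation}

\emph{Step 2: $W[\rho_j^\w\wt g]=O(\err)$ for $j=1,2,3$.} For $\rho_1$, \eqref{eq PPhi} gives $|\partial^\alpha(P\Phi_\nu)|\le C_\alpha\mu\Delta^2\la u\ra^5$. Apply Lemma \ref{lem osc} with $\zeta=0$, and note that $|w-\lambda J\nabla\re\Phi_\nu(w/2)|\ge|w|/2-C$. We get $|\rho_1^\w\wt g|_*\le C\mu\Delta^2$, and Lemma \ref{lem W} applies.

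For $\rho_2$, expand $B$ by \eqref{eq atoms} and consider one term,
\[
(e^{-i\Phi_1}-1)e^{i\zeta_{k,\tau}\cdot u}m_{k,\tau}=-i\int_0^1e^{-i\lambda\Phi_1}e^{i\zeta_{k,\tau}\cdot u}\,\Phi_1m_{k,\tau}\,d\lambda .
\]
Applied to the left-hand side with $\lambda=1$ and $\lambda=0$, \eqref{eq key} bounds its contribution by $Cc_k(\tau)$. Applied to the right-hand side, together with \eqref{eq PPhi}, it gives $C(\Delta+\eta\la k\ra^2)c_k(\tau)$. We take the smaller bound and use \eqref{eq min}.

For $\rho_3$, define $\|f\|_\Box=\sum_k\sup_z\|\Box_kf_z\|_\infty$ for families of bounded symbols. The spectrum of $\Box_jf_z\,\Box_lf'_z$ lies within $2\sqrt{2d}$ of $j+l$, so $\|ff'\|_\Box\le C\|f\|_\Box\|f'\|_\Box$. The $k$-th term of \eqref{eq atoms} has spectrum within a bounded distance of $\zeta_{k,\tau}$, so $\|B\|_\Box\le C\mu\Delta$. The exponential series now gives
\[
\|e^{-iB}-1+iB\|_\Box\le C\mu^2\Delta^2\le C\mu\Delta^2 .
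\]
Decompose this family by the operators $\Box_k$, and apply \eqref{eq bern} and \eqref{eq key} with $\lambda=1$, $\zeta=k$ to each piece. The total is at most $C\mu\Delta^2$.

\emph{Step 3: comparison with the propagator.} We have $(e^0)^\w\wt g=\gamma_t$ and $P+B=\int_s^t(b_\tau-q_\tau)\,d\tau$. By Lemma \ref{lem gauss} and \eqref{eq env},
\[
|(b_\tau-q_\tau)^\w(\wt g-\gamma_\tau)|_*\le C\mu\Delta .
\]
Put $\phi_\tau=(b_\tau-q_\tau)^\w\gamma_\tau$. Then \eqref{eq expand} and Step 2 give
\[
E(t,s)=\Gamma(t,s)-i\int_s^tW[\phi_\tau]\,d\tau+O(\err).
\]
Since $G(\tau,s)=W_{\tau,s}[\phi_\tau]$, subtracting \eqref{eq volt} yields
\begin{equation}\label{eq last}
E(t,s)-U(t,s)=-i\int_s^t\big(W[\phi_\tau]-U(t,\tau)W_{\tau,s}[\phi_\tau]\big)\,d\tau+O(\err).
\end{equation}

Let $\phi=\pi(y)\phi'$ with $\phi'$ a bounded family and $y$ independent of $z$. We claim that
\begin{equation}\label{eq claim}
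\|W[\phi]-U(t,\tau)W_{\tau,s}[\phi]\|_{t,s}\le C\min\{1,\Delta+\eta\la y\ra^2\}.
\end{equation}
Indeed, each of the two terms has norm at most $C$, by Lemmas \ref{lem W} and \ref{lem U} and Proposition \ref{prop norm} (ii). The same results and \eqref{eq env} bound the right-hand side of \eqref{eq transp} by $C\Delta(1+\Lambda\la y\ra^2)$.

Finally, \eqref{eq cov} gives $(e^{i\zeta\cdot u}m)^\w=\pi(y)\,m(\cdot+y/2)^\w$ with $y=-J\zeta$. By \eqref{eq r} and \eqref{eq atoms} we can therefore write
\[
\phi_\tau=\mu\,\phi'_\tau+\sum_kc_k(\tau)\,\pi(-J\zeta_{k,\tau})\,\phi'_{k,\tau},
\]
with families $\phi'_\tau$, $\phi'_{k,\tau}$ that are bounded uniformly in $k$ and $\tau$. Apply \eqref{eq claim} to each term. By \eqref{eq min}, the integral in \eqref{eq last} is $O(\err)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm main} and \ref{thm high}}
We use Fujiwara's argument \cite[Lemma 3.2]{F80}, as is done in \cite{NT19,T}.

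\begin{proof}
Let $R_j=E(t_j,t_{j-1})-U(t_j,t_{j-1})$ and $\err_j=\|R_j\|_{t_j,t_{j-1}}$. Expand the product defining $E(\Omega;t,s)$ and merge consecutive exact propagators. Then $E(\Omega;t,s)-U(t,s)$ is the sum, over $n\ge1$ and $j_1<\dots<j_n$, of the operators
\[
U(t,t_{j_n})R_{j_n}U(t_{j_n-1},t_{j_{n-1}})\cdots R_{j_1}U(t_{j_1-1},s).
\]
By Proposition \ref{prop norm} (ii) and Lemma \ref{lem U}, such a term has norm at most $C_0^{n+1}\err_{j_1}\cdots\err_{j_n}$, with $C_0$ independent of $n$. Hence
\begin{equation}\label{eq tele}
\begin{split}
\|E(\Omega;t,s)-U(t,s)\|_{t,s}&\le C_0\Big(\prod_j(1+C_0\err_j)-1\Big)\\
&\le C_0^2\Big(\sum_j\err_j\Big)\exp\Big(C_0\sum_j\err_j\Big).
\end{split}
\end{equation}
Lemma \ref{lem local} applies on each slice. Together with Lemma \ref{lem split} (iii), it gives
\[
\sum_j\err_j\le C\mu\omega(t-s)+C\int_s^t\sum_k\min\{1,\Lambda\omega\la k\ra^2\}c_k(\tau)\,d\tau\le C\cE .
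\]
Since $\cE\le AT^2+AT$, the exponential in \eqref{eq tele} is bounded, and \eqref{eq main} follows. Taking $\eps=1$ and using Proposition \ref{prop norm} (iii) gives \eqref{eq main Mp}.

For Theorem \ref{thm high} the argument is the same. Now Lemma \ref{lem U} gives $\sum_j\err_j\le C_N\cE_N\le C_N(AT)^{N+1}$, with no condition on the mesh.
\end{proof}

\subsection{Proof of Theorem \ref{thm ker}}
The point is that, at a non-exceptional time, every map in $\cG(t,s)$ sends points with the same position and distant momenta to distant positions. Constants may now depend also on $\cC$, $\varrho$, $t-s$ and $\Psi$.

\begin{proof}
\emph{Step 1: choice of $\eps$.} We claim that there are $\eps\in(0,1]$ and $c_0>0$ such that every absolutely continuous curve on $[s,t]$ with
\begin{equation}\label{eq almost}
|v(s)|=1,\qquad\sx(v(s))=0,\qquad\dist(\dot v,J\cC v)\le2\eps(|v|+1)\ \text{ a.e.}
\end{equation}
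satisfies $|\sx(v(t))|\ge c_0$.

Otherwise there are curves $v_n$ satisfying \eqref{eq almost} with $\eps_n\to0$ and $\sx(v_n(t))\to0$. By Gronwall's inequality they are uniformly bounded and uniformly Lipschitz. Along a subsequence, $v_n\to v$ uniformly and $\dot v_n\to\dot v$ weakly in $L^2$. Since $\cC$ is convex, the functional
\[
f\mapsto\int_s^t\dist(f(\tau),J\cC v(\tau))\,d\tau
\]
is convex and continuous on $L^2$, hence weakly lower semicontinuous. Its value at $\dot v_n$ tends to $0$, so $\dot v\in J\cC v$ a.e. Also $|v(s)|=1$ and $\sx(v(s))=\sx(v(t))=0$. This contradicts $t-s\notin\te(\cC)$.

We use this $\eps$ in Definition \ref{def norm} and put $c'=c\eps$.

\emph{Step 2: separation of positions.} The function $\varrho$ is locally bounded. By \eqref{eq coarse} there is $C_1\ge0$ with $\varrho(v)\le\eps|v|+C_1$, and we take $C_1=0$ if $\varrho\equiv0$. Since $J\cC v$ is convex, every admissible curve of the rescaled problem satisfies
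\[
\dist(\dot v,J\cC v)\le\eps|v|+\hbar^{-1/2}\varrho(\sqrt\hbar\,v)\le2\eps(|v|+R),\qquad R\coloneqq\frac{C_1}{2\eps\sqrt\hbar}.
\]
If $\sx(v(s))=0$ and $|v(s)|>R$, then $v/|v(s)|$ satisfies \eqref{eq almost}. Hence, for $\kappa\in\cG(t,s)$,
\[
|\sx(\kappa(x,\xi))-\sx(\kappa(x,\xi'))|\ge c_0|\xi-\xi'|\qquad\text{whenever }|\xi-\xi'|>R .
\]
For fixed $x$, the set of $\xi$ such that $\sx(\kappa(x,\xi))$ lies in a given unit cube thus has measure at most $C(1+R)^d$. For $X=(x_0,y_0)\in\rdd$ put
\[
F_X(w,z)=\la x_0-\sx(w)\ra^{-d-1}\la y_0-\sx(z)\ra^{-d-1}.
\]
Integrating $F_X(\kappa(x,\xi),(x,\xi))$ first in $\xi$, cube by cube, and then in $x$, we find
\begin{equation}\label{eq FX}
\sup_X[F_X]_{t,s}\le C(1+R)^d .
\end{equation}

\emph{Step 3: kernels.} Let $\sB$ be bounded on $L^2$ with $\|\sB\|_{t,s}<\infty$. By the inversion formula, in the sense of distributions,
\[
\sk_\sB=(2\pi)^{-d}\iint K_\sB(w,z)\;\pi(w)g\otimes\overline{\pi(z)g}\;dw\,dz .
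\]
Translations and modulations are isometries of $\cF L^1$, and $g$ is a Gaussian. Therefore
\[
\big\|\Psi(\cdot-X)\,\big(\pi(w)g\otimes\overline{\pi(z)g}\big)\big\|_{\cF L^1}\le CF_X(w,z).
\]
By \eqref{eq FX}, the integral for $\Psi(\cdot-X)\sk_\sB$ converges absolutely in $\cF L^1$, and
\[
\sup_X\|\Psi(\cdot-X)\sk_\sB\|_{\cF L^1}\le C(1+R)^d\|\sB\|_{t,s}.
\]
Applying this also to a cutoff equal to $1$ near the origin, we see that $\sk_\sB$ is continuous and that $\|\sk_\sB\|_\infty$ obeys the same bound.

By Lemma \ref{lem U} and Theorems \ref{thm main} and \ref{thm high}, we may take for $\sB$ the operator $U(t,s)$ or either of the two errors. Undoing the dilation of Section \ref{sec not} replaces $\sk_\sB$ by $\hbar^{-d/2}\sk_\sB(\cdot/\sqrt\hbar)$, and the $\cF L^1$ norm is invariant under dilations. Finally, $(1+R)^d\le C\hbar^{-d/2}$ in general, and $R=0$ if $\varrho\equiv0$. This proves \eqref{eq ker} and the remaining assertions.
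\end{proof}

\end{document}
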